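\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\D}{\,\mathrm d}
\newcommand{\hq}{\hat Q}
\newcommand{\hw}{\hat W}
\newcommand{\hn}{\hat N}

\title{Sharp Diffusion Approximations for Double-ended Queues\\ with Arbitrary Patience Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a first-come-first-served double-ended queue with renewal arrivals and impatient customers in heavy traffic. Known diffusion limits for this system require the rescaled patience distributions to converge to locally Lipschitz functions. We show that the queue length and the virtual waiting times can be coupled with an explicit one-dimensional diffusion, with no assumption on the patience distributions. If the inter-arrival times have bounded moments of order $p>2$, the error on the diffusion scale is of order $\max\{n^{1/p-1/2},n^{-1/4}\sqrt{\log n}\}$, uniformly over all patience distributions. This order is optimal for every $p$. We deduce a necessary and sufficient condition for weak convergence of the queue length and identify all possible limits, which may have discontinuous drift and reflecting barriers. Finally, the heavy traffic and long time limits commute whenever the limit is positive recurrent.

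\medskip\noindent\textbf{AMS subject classifications:} 60F17, 60K25, 90B22.

\noindent\textbf{Keywords:} Double-ended queues; Reneging; Strong approximation; Reflected diffusions; Interchange of limits; Heavy traffic.
\end{abstract}

\section{Introduction}

In a double-ended queue, customers of two classes arrive and leave in pairs, one from each class. A customer who finds no partner waits, and reneges if the wait exceeds his or her patience time. Suppose that both arrival rates are of order $n$ and differ by order $\sqrt n$, and let $F^n_1,F^n_{-1}$ be the patience distributions. Liu \cite[Theorems 4.1 and 4.2]{Liu} proved an asymptotic Little's law and a diffusion limit for the queue length. The hypotheses are that the scaled queue length is stochastically bounded and that
\begin{equation}\label{old}
\sqrt n\,F^n_i(x/\sqrt n)\to H_i(x),\qquad H_i\text{ finite and locally Lipschitz},\quad F_i^n(0)=0 .
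\end{equation}
Condition \eqref{old} excludes balking, deadlines on the scale of the waiting time, and gamma or Weibull patience times with shape parameter below one. In this paper we approximate the queue by a diffusion for \emph{all} patience distributions, and we find the optimal uniform rate of the approximation. We then determine exactly when a weak limit exists, and prove the interchange of the limits $n\to\infty$ and $t\to\infty$.

The model goes back to Kendall \cite{Ken}. For renewal arrivals and exponential patience times, Liu, Gong and Kulkarni \cite{LGK} obtained the diffusion limit and the interchange of limits. Liu and Weerasinghe \cite{LW} studied admission control for fixed patience distributions that are differentiable at zero. They prove stochastic boundedness by viewing reneging as a restoring force, so removing that hypothesis alone would not be new. Xie \cite{Xie} treats more than two classes. For one-sided queues, Reed and Ward \cite{RW} introduced hazard rate scaling and showed that patience times of bounded support can produce a reflecting barrier. Conditions of the form \eqref{old} are used by Lee and Weerasinghe \cite{LeeW} and by Huang, Zhang and Zhang \cite{HZZ}; see Katsuda \cite{Kat} for a general scaling in a many-server model. For the $GI/GI/1+GI$ queue, Lee, Ward and Ye \cite{LWY} proved the interchange of limits when $H$ is continuously differentiable. The aim of approximating uniformly over patience distributions comes from Huang and Gurvich \cite{HG}, who obtained steady-state bounds for the $M/GI/1+GI$ queue over families of such distributions. We know of no earlier process-level error bound that is uniform over all patience distributions.

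The proof in \cite{Liu} uses a continuous mapping built on Gronwall's inequality. We use only the fact that a distribution function is nondecreasing. When the queue is above the diffusion, its reneging indicators can be compared with independent Bernoulli variables whose parameters are read from the diffusion. The difficulty is that the number of reneging customers may be much larger than $\sqrt n$, and so their fluctuations may exceed the error we want. Lemma \ref{key} shows that any such excess is offset by a proportional force pulling the two processes together.

Section \ref{model} describes the model and Section \ref{frame} the assumptions. The results are stated in Section \ref{results} and proved in Section \ref{proofs} and the Appendix.

We write $a^\pm=\max\{\pm a,0\}$ and $\|x\|_T=\sup_{0\le t\le T}|x(t)|$. The symbol $\Rightarrow$ denotes weak convergence, in the Skorohod $J_1$ topology for processes. The notation $\xi_n=O_P(a_n)$ means that $\xi_n/a_n$ is tight. The oscillation of $x$ on an interval $J$ is $\sup_{s,t\in J}|x(t)-x(s)|$.

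\section{Network model}\label{model}

The classes are labelled $i=\pm1$. Class $i$ arrives according to a renewal process $N_i$ with inter-arrival times $u_{i,k}$ and arrival times $t_{i,k}$. We set $N_i(0-)=0$ and $t_{i,k}=0$ for $k\le0$. Its patience times are i.i.d.\ with an arbitrary distribution function $F_i$ on $[0,\infty]$. All these sequences are independent. The system starts with a deterministic number $Q_0\ge0$ of Class $1$ customers, whose patience clocks start at time $0$.

List all customers as $e=1,2,\dots$ in order of arrival, with the initial customers first and with ties broken by a fixed rule. Let $\theta_e$ and $d_e$ be the arrival time and the patience time of $e$. A customer who finds the other class waiting is matched at once with its oldest member. Any other customer joins the queue, and reneges at time $\theta_e+d_e$ if still unmatched. A deadline is processed before an arrival at the same instant. The queue length $Q(t)$ is the number of Class $1$ customers waiting at time $t$ minus the number of Class $-1$ customers waiting.

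Call a customer \emph{successful} if he or she is eventually matched. Let $Z_e$ be the number of successful Class $1$ customers minus the number of successful Class $-1$ customers among the first $e$. Put $Z(t)=Z_e$ for the last $e$ with $\theta_e\le t$, where $Z_0=0$. Pairs that have already left contribute nothing, so $Z(t)$ is the signed number of waiting customers who are successful. In particular
\begin{equation}\label{between}
Z(t)\text{ lies between $0$ and }Q(t).
\end{equation}

\begin{lemma}\label{dyn}
Let $e$ be of Class $i$ and put $z=iZ_{e-1}$. If $z<0$, then $e$ is matched on arrival. If $z\ge0$, let $w_e$ be the time from $\theta_e$ until the arrival of the $(z+1)$-st Class $-i$ customer listed after $e$. Then $e$ leaves no later than that arrival, and is successful if and only if $d_e>w_e$.
\end{lemma}
\begin{proof}
If $z<0$, a customer of Class $-i$ is waiting when $e$ arrives. If $z\ge0$ there is none, since that customer would be matched with $e$ and hence be successful. Exactly $z$ of the customers ahead of $e$ are successful, and they take the next $z$ arrivals of Class $-i$. The following arrival finds nobody ahead of $e$.
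\end{proof}

The virtual waiting time of \cite{Liu}, written in terms of $Z$, is
\[
W_i(t)=\big[t_{-i,\,N_{-i}(t)+iZ(t)+1}-t\big]^+ .
\]

\section{Asymptotic framework}\label{frame}

We consider a sequence of systems, marked by a superscript $n$, with arrival rates $\lambda^n_i=1/\E u^n_{i,1}$.

\begin{assumption}[Inter-arrival times]\label{A1}
We have $u^n_{i,k}=\tilde u^n_{i,k}/n$, where $\E\tilde u^n_{i,1}\to1/\lambda\in(0,\infty)$, $\operatorname{Var}\tilde u^n_{i,1}\to\sigma_i^2$, and the variables $(\tilde u^n_{i,1})^2$ are uniformly integrable. Moreover $\sigma_1^2+\sigma_{-1}^2>0$.
\end{assumption}

\begin{assumption}[Heavy traffic]\label{A2}
We have $c_n:=(\lambda_1^n-\lambda_{-1}^n)/\sqrt n\to c\in\RR$.
\end{assumption}

These are the assumptions of \cite{Liu} on the arrivals, except that we exclude a limit with no noise. Put
\[
\mu_i=\mu^n_i=\lambda_i^n/n,\qquad \vs_n^2=\sum_{i=\pm1}\mu_i^3\operatorname{Var}\tilde u^n_{i,1}\ \to\ \vs^2=\lambda^3(\sigma_1^2+\sigma_{-1}^2),\qquad q_n=Q_0^n/\sqrt n .
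\]
Let $\Phi^n_i(y)=F_i^n\big(y/(\mu_{-i}\sqrt n)\big)$ for $y>0$ and $\Phi^n_i(y)=0$ for $y\le0$. Define
\[
b^n(y)=\sqrt n\,\big(\mu_1\Phi_1^n(y)-\mu_{-1}\Phi^n_{-1}(-y)\big).
\]
Given a standard Brownian motion $B$, the approximating diffusion is
\begin{equation}\label{Yn}
Y^n(t)=q_n+\vs_nB(t)+c_nt-\int_0^tb^n(Y^n(s))\D s .
\end{equation}
An equation of this form, with bounded measurable drift and $\vs_n>0$, has a unique strong solution \cite{Zv}.

\begin{assumption}[Initial state]\label{A3}
The sequence $q_n$ is bounded, and
\[
\rho_n:=\inf\{\rho>0:\Phi_1^n(q_n-\rho)\le\rho\}\to0 .
\]
\end{assumption}

\begin{remark}
Assumption \ref{A3} prevents a positive fraction of the initial queue from reneging immediately. Since $\rho_n\le q_n$, a system that starts empty has $\rho_n=0$, whatever the patience distributions. Under \eqref{old}, $\rho_n=O(n^{-1/2})$ for bounded $q_n$.
\end{remark}

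\section{Main results}\label{results}

The diffusion-scaled processes are
\[
\hq^n=Q^n/\sqrt n,\qquad \hw^n_i=\sqrt n\,W^n_i,\qquad \hn^n_i(t)=(N_i^n(t)-\lambda_i^nt)/\sqrt n .
\]

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, let the $F^n_i$ be arbitrary, and fix $T>0$. There are a sequence $\delta_n\to0$ and, for each $n$, a coupling of the arrival processes with $B$, neither depending on the $F_i^n$, such that
\begin{equation}\label{bound}
\|\hq^n-Y^n\|_T+\sum_{i=\pm1}\big\|\mu_{-i}\hw^n_i-(i\hq^n)^+\big\|_T=O_P(\delta_n+\rho_n).
\end{equation}
If $\sup_{n,i}\E(\tilde u^n_{i,1})^p<\infty$ for some $p>2$, one may take
\begin{equation}\label{rate}
\delta_n=\max\big\{n^{1/p-1/2},\ n^{-1/4}\sqrt{\log n}\big\}.
\end{equation}
\end{theorem}

Since the sequences $F_i^n$ are arbitrary, for systems that start empty the bound is uniform over all pairs of patience distributions.

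\begin{theorem}\label{sharp}
The rate \eqref{rate} is optimal for every $p>2$. That is, there are systems that start empty and satisfy all the hypotheses of Theorem \ref{main} such that, under every coupling of $Q^n$ and $Y^n$,
\[
\liminf_{n\to\infty}\PP\big(\|\hq^n-Y^n\|_1\ge\delta_n/3\big)>0 .
\]
For $p\ge4$ the same holds with $\mu_{-1}\hw^n_1-(\hq^n)^+$ in place of $\hq^n-Y^n$.
\end{theorem}

We now describe the weak limits. Let $H^n_i(x)=\sqrt nF^n_i(x/\sqrt n)$. For a nondecreasing $H_i:(0,\infty)\to[0,\infty]$, write $H_i^n\to H_i$ if there is convergence in $[0,\infty]$ at every continuity point of $H_i$. Set
\[
\ell_i=\lambda\sup\{x>0:H_i(x)<\infty\}\quad(\sup\emptyset=0),\qquad I=[-\ell_{-1},\ell_1]\cap\RR .
\]
Let $b(y)=\lambda H_1(y/\lambda)$ for $y>0$, $b(0)=0$, and $b(y)=-\lambda H_{-1}(-y/\lambda)$ for $y<0$. For $q\in I$, consider a continuous adapted process $Y$ with values in $I$ such that
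\begin{equation}\label{Y}
Y(t)=q+\vs B(t)+ct-\int_0^tb(Y(s))1_{\{Y(s)\in I^\circ\}}\D s-L_1(t)+L_{-1}(t).
\end{equation}
Here $I^\circ$ is the interior of $I$, and $L_i$ is continuous and nondecreasing, starts at $0$, and increases only when $Y=i\ell_i$. If $I=\{0\}$ we set $Y\equiv0$ instead. Equation \eqref{Y} is a multivalued equation of the kind studied in \cite{Ce}. Lemma \ref{lim} gives a direct proof that it has a unique solution.

\begin{theorem}\label{iff}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[\rm(i)] If $H^n_i\to H_i$ for $i=\pm1$ and $q_n\to q\in I$, then
$(\hq^n,\hw^n_1,\hw^n_{-1})\Rightarrow(Y,Y^+/\lambda,Y^-/\lambda)$.
\item[\rm(ii)] Conversely, if $q_n\to0$ and $\hq^n$ converges weakly, then $H_i^n\to H_i$ for some $H_1,H_{-1}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{steady}
Under the hypotheses of Theorem \ref{iff}(i), suppose that
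\begin{equation}\label{stab}
-\lambda H_{-1}(\infty)<c<\lambda H_1(\infty).
\end{equation}
Let $Y_\infty$ have the law $\pi$ with density proportional to $\exp\{2\vs^{-2}(cy-\int_0^yb(v)\D v)\}$ on $I$, or $Y_\infty=0$ if $I=\{0\}$. Then for every sequence $t_n\to\infty$,
\[
(\hq^n,\hw_1^n,\hw_{-1}^n)(t_n)\Rightarrow(Y_\infty,Y_\infty^+/\lambda,Y_\infty^-/\lambda).
\]
In particular, if $\hq^n(t)$ has a limit law $\pi^n$ as $t\to\infty$, then $\pi^n\Rightarrow\pi$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item[(i)] Under \eqref{old} we have $I=\RR$, and \eqref{Y} is the equation of \cite{Liu}. Random initial states of either sign, independent of the other primitives, are covered by conditioning and symmetry.
\item[(ii)] Deadlines $\ell_i/(\lambda\sqrt n)$ give Brownian motion with drift, reflected at both ends of $I$. Balking with probability of order $n^{-1/2}$ gives a drift that jumps at $0$. A fixed $F_i$ with $F_i(x)/x\to\infty$ as $x\downarrow0$ gives $\ell_i=0$.
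\item[(iii)] Condition \eqref{stab} holds exactly when the density in Theorem \ref{steady} is integrable. For finite $H_i$, the law $\pi$ was found in \cite[Theorem 4.3]{Liu}. We do not obtain a rate in Theorem \ref{steady}.
\end{itemize}
\end{remark}

\section{Proofs}\label{proofs}

We write $\eps=n^{-1/2}$ and usually drop the superscript $n$. Call $b:\RR\to\RR$ \emph{restoring} if it is bounded and nondecreasing and $b(0)=0$. For a continuous path $x$, say that $y$ \emph{solves} $(x,b)$ if $y(t)=x(t)-\int_0^tb(y(s))\D s$. Given $\Lambda>0$, put
\[
b_\Lambda=\max\{-\Lambda,\min\{b,\Lambda\}\},\qquad y_+=\inf\{v:b(v)\ge\Lambda\},\qquad y_-=\sup\{v:b(v)\le-\Lambda\}.
\]
The thresholds $y_-\le0\le y_+$ may be infinite, and are the same for $b$ and $b_\Lambda$. The next lemma is proved in the Appendix.

\begin{lemma}\label{det}
Let $b,b'$ be restoring, and let $y,y'$ solve $(x,b)$ and $(x',b')$ on $[0,T]$.
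\begin{itemize}
\item[\rm(i)] $\|y\|_T\le2\|x\|_T$.
\item[\rm(ii)] If $\eta\ge0$ and $b(v-\eta)-\eta\le b'(v)\le b(v+\eta)+\eta$ for $|v|\le2\|x'\|_T$, then $\|y-y'\|_T\le2\|x-x'\|_T+\eta(1+T)$.
\item[\rm(iii)] Suppose $\delta>0$ and $|x(t)-x(s)|\le\delta+\Lambda|t-s|$ for $s,t\le T$. If $x(0)\le y_++\delta$, then $y\le y_++2\delta$. If $x(0)\ge y_--\delta$, then $y\ge y_--2\delta$. If both hold and $(x',b')=(x,b_\Lambda)$, then $\|y-y'\|_T\le2\delta$.
\end{itemize}
\end{lemma}

\subsection{An estimate for the diffusion}

\begin{lemma}\label{key}
Let $\beta$ be restoring, $0<\delta\le1$, and $g_\pm(v)=|\beta(v\pm\delta)-\beta(v)|$. Let $V$ solve $(x,\beta)$, where $x(t)=y+\vs B(t)+ct$. There is a random variable $\Xi\ge0$ such that, for both signs and all $0\le s\le t\le T$,
\[
\int_s^t|\beta(V(u)\pm\delta)|\D u\le\Xi+\Big(2+\frac{\vs^2}{2\delta}\Big)\int_s^tg_\pm(V(u))\D u .
\]
The mean of $\Xi$ is bounded in terms of upper bounds for $T,|y|,\vs,|c|$ alone.
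\end{lemma}

\begin{proof}
By symmetry it suffices to treat the plus sign. Let $\bar\beta(v)=\delta^{-1}\int_v^{v+\delta}\beta$ and $h=\max\{-1,\min\{\bar\beta,1\}\}$. Then $h$ is Lipschitz and $0\le h'\le g_+/\delta$ almost everywhere. Since $\beta(v)\le\bar\beta(v)\le\beta(v+\delta)$,
\begin{equation}\label{hb}
h(v)\beta(v)\ge h(v)\bar\beta(v)-g_+(v)\ge|\bar\beta(v)|-1-g_+(v)\ge|\beta(v+\delta)|-1-2g_+(v).
\end{equation}
Apply the It\^o--Tanaka and occupation time formulas \cite[Chapter VI]{RY} to a primitive of $h$. As $|h|\le1$, we obtain
\[
\int_s^t(h\beta)(V)\D u\le2\|V\|_T+|c|T+2\vs\Big\|\int_0^\cdot h(V)\D B\Big\|_T+\frac{\vs^2}{2\delta}\int_s^tg_+(V)\D u .
\]
Combine this with \eqref{hb}, and let $\Xi$ be $T$ plus the first three terms on the right. Lemma \ref{det}(i) and Doob's inequality bound $\E\Xi$.
\end{proof}

\subsection{Comparison of the queue with the diffusion}

To allow a restart later, we work in the following setting. The first $e_0$ customers have arrived by time $0$, and we assume nothing about their patience times. We set $\theta_{e_0}=0$. The later customers arrive according to counting processes $N_1,N_{-1}$. Their patience times are independent, have laws $F_i$, and are independent of $(N_1,N_{-1},B)$.

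Put $X(t)=\vs_nB(t)+c_nt$. Let $\mathcal E=\mathcal E(K,\delta)$ be the event that the following hold on $[0,T+1]$, with the convention $\hn_i(0-)=0$:
\begin{itemize}
\item[(a)] $|\hn_1|$, $|\hn_{-1}|$ and $|X|$ are at most $K$;
\item[(b)] $\hn_1$, $\hn_{-1}$ and $X$ oscillate by at most $\delta$ on every interval of length $\eps$;
\item[(c)] $|\eps(N_1-N_{-1})-X|\le\delta$.
\end{itemize}

\begin{proposition}\label{comp}
Fix $K,T,\eta>0$, and let $\delta=\delta(n)\to0$ satisfy $\delta^2\ge\eps\log n$. Put $\Lambda=\delta/\eps$ and $\beta=b^n_\Lambda$. Let $V$ solve $(y+X,\beta)$, where $y$ is deterministic, $|y|\le K$ and $y\ge y_--\delta$. There is a constant $C$, not depending on the $F_i$, such that for large $n$ the following holds on $\mathcal E$ outside an event of probability $\eta$. If $0\le r\le1$ and $\eps Z_{e_0}\le y+r$, then
\begin{align}
\eps Z(t)&\le V(t)+r+C\delta,\qquad 0\le t\le T,\label{upZ}\\
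\hq(t)&\le V(t)+r+C\delta,\qquad C\eps\le t\le T.\label{upQ}
\end{align}
If the first $e_0$ customers are the initial ones and $\eps Q_0\le y+r$, then \eqref{upQ} holds on all of $[0,T]$. The symmetric lower bounds hold when $y\le y_++\delta$ and $\eps Z_{e_0}\ge y-r$.
\end{proposition}

\begin{proof}
Exchanging the classes gives the lower bounds, so we prove the upper ones. We work on $\mathcal E$ with $n$ large. Constants depend only on $K,T,\eta$ and the limiting arrival parameters.

\emph{Step 1: consequences of $\mathcal E$.} By (b), $|X(t)-X(s)|\le\delta+\Lambda|t-s|$. Lemma \ref{det} and the bound $|\beta|\le\Lambda$ give, on $[0,T+1]$,
\begin{equation}\label{Vreg}
|V|\le C,\qquad V\ge y_--2\delta,\qquad |V(t)-V(s)|\le\delta\,(1+2|t-s|/\eps).
\end{equation}
For any interval $J\subset[0,T+1]$ of length $M\eps$, with or without its endpoints, (b) also gives
\begin{equation}\label{count}
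\big|\eps\,\#\{k\ge1:t_{i,k}\in J\}-\mu_iM\big|\le(M+1)\delta .
\end{equation}
In particular, consecutive arrivals are at most $\eps$ apart.

Consider a Class $i$ customer $e$ with $\theta_e\le T$, and put $D_e=\mu_{-i}d_e/\eps$. There is $C_1$ such that for $|v|\le\|V\|_{T+1}+1$:
\begin{itemize}
\item[(R)] if $\eps iZ_{e-1}\ge v+C_1\delta$, $v>0$ and $D_e\le v$, then $e$ reneges;
\item[(S)] if $\eps iZ_{e-1}\le v-C_1\delta$, and $v\le0$ or $D_e>v$, then $e$ is successful.
\end{itemize}
To see this for $v>0$, apply \eqref{count} to Class $-i$ on the interval of length $\eps v/\mu_{-i}$ starting at $\theta_e$. In case (R), $w_e$ exceeds this length. In case (S), either $e$ is matched on arrival or $w_e$ is less than this length. Lemma \ref{dyn} gives both claims. For $v\le0$, (S) is immediate from the same lemma.

\emph{Step 2: independent indicators.} Put $s_{i,k}=k/(n\mu_i)$. By (a), $|s_{i,k}-t_{i,k}|\le C\eps$ whenever $t_{i,k}\le T$. By \eqref{Vreg}, there is $C_2$ such that $V(s_{i,k})$ is within $C_2\delta$ both of $V(t_{i,k})$ and of all values of $V$ on $[s_{i,k-1},s_{i,k}]$. Define
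\[
v_{i,k}=V(s_{i,k})+(C_2+3)\delta,\qquad p_{1,k}=\frac{\eps\beta^+(v_{1,k})}{\mu_1},\qquad p_{-1,k}=\frac{\eps\beta^-(v_{-1,k})}{\mu_{-1}} .
\]
Then $p_{1,k}\le\Phi_1(v_{1,k})$. Also $p_{-1,k}=\Phi_{-1}(-v_{-1,k})$, because $v_{-1,k}>y_-$.

Generate the patience times from independent uniform variables $U_{i,k}$ on $(0,1)$, so that for $v>0$ the scaled patience time is at most $v$ exactly when $U_{i,k}\le\Phi_i(v)$. Let $\chi_{i,k}=1_{\{U_{i,k}\le p_{i,k}\}}$ and $C_3=C_1+2C_2+3$. If $e$ is the $k$-th Class $i$ customer after $e_0$, and $\theta_e\le T$, then
\begin{equation}\label{step}
\eps Z_{e-1}\ge V(\theta_e)+C_3\delta\quad\Longrightarrow\quad Z_e-Z_{e-1}\le i\,(1-\chi_{i,k}).
\end{equation}
Indeed, the hypothesis gives $\eps Z_{e-1}\ge v_{i,k}+C_1\delta$. For $i=1$, apply (R) with $v=v_{1,k}$ when $\chi_{1,k}=1$. For $i=-1$, apply (S) with $v=-v_{-1,k}$ when $\chi_{-1,k}=0$.

Given $(N_1,N_{-1},B)$, the $\chi_{i,k}$ are independent Bernoulli variables with means $p_{i,k}$. Let $\kappa=\delta/(2+\vs_n^2)$. A Bernoulli variable $\chi$ with mean $p$ satisfies $\E e^{\pm\kappa(\chi-p)}\le e^{\kappa^2p}$. There are $O(n^2)$ blocks of consecutive indices $k\le n\mu_i(T+1)$. Hence, outside an event of probability $O(1/n)$, every such block satisfies
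\begin{equation}\label{chern}
\eps\Big|\sum_k(\chi_{i,k}-p_{i,k})\Big|\le\kappa\eps\sum_kp_{i,k}+\frac{3\eps\log n}{\kappa}\le\kappa\eps\sum_kp_{i,k}+C\delta .
\end{equation}
Outside an event of probability $\eta/2$, we also have $\Xi\le C$ in Lemma \ref{key}.

\emph{Step 3: the bound on $Z$.} Let $\Gamma_e=\eps Z_e-V(\theta_e)$, so that $\Gamma_{e_0}\le r$. Fix $e_2\ge e_0$ with $t:=\theta_{e_2}\le T$. Let $e_1$ be the last index in $[e_0,e_2]$ with $\Gamma_{e_1}\le r+(C_3+1)\delta$, and put $s=\theta_{e_1}$. Since $|Z_e-Z_{e-1}|\le1$ and $\eps\le\delta$, the hypothesis of \eqref{step} holds for every $e\in(e_1,e_2]$. Sum over these customers. By (b) and (c),
\[
\eps(Z_{e_2}-Z_{e_1})\le X(t)-X(s)+C\delta-\eps\sum_k\chi_{1,k}+\eps\sum_k\chi_{-1,k}.
\]

For each class, the cells $[s_{i,k-1},s_{i,k}]$ of these customers have length $\eps^2/\mu_i$. They fill $[s,t]$ up to a symmetric difference of length $C\eps$. On each cell $v_{i,k}\ge V+\delta$. Since $\beta^+$ is nondecreasing, $\beta^-$ is nonincreasing and $\eps|\beta|\le\delta$, we get
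\[
\eps\sum_kp_{1,k}\ge\int_s^t\beta^+(V+\delta)\D u-C\delta,\qquad \eps\sum_kp_{-1,k}\le\int_s^t\beta^-(V+\delta)\D u+C\delta .
\]
Now use \eqref{chern} and subtract the equation for $V$:
\[
\Gamma_{e_2}-\Gamma_{e_1}\le C\delta-\int_s^tg_+(V)\D u+\kappa\int_s^t|\beta(V+\delta)|\D u\le C\delta+\kappa\Xi .
\]
The last step is Lemma \ref{key}, together with $\kappa(2+\vs_n^2/(2\delta))\le1$. Thus $\Gamma_e\le r+C\delta$ for all $e\ge e_0$ with $\theta_e\le T$. By \eqref{Vreg} and the bound on the gaps between arrivals, \eqref{upZ} follows.

\emph{Step 4: the bound on $Q$.} If $Q(t)\le0$, then $Q(t)\le Z(t)$ by \eqref{between}. Otherwise let $e$ be the oldest customer waiting at time $t$.

Suppose $e>e_0$. Then $\eps Z_{e-1}\le C$, so $t-\theta_e\le w_e\le C\eps$ by \eqref{count}. As $e$ is still waiting, at most $Z_{e-1}$ Class $-1$ customers listed after $e$ have arrived by time $t$. Every waiting customer is $e$ or is listed after $e$. Therefore $Q(t)-Z_{e-1}$ is at most the number of Class $1$ arrivals minus the number of Class $-1$ arrivals, counted from $e$ up to time $t$. By (b) and (c) this is at most $C\delta/\eps$. Step 3 and \eqref{Vreg} give $\hq(t)\le V(t)+r+C\delta$.

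Suppose $e\le e_0$. Each Class $-1$ arrival in $[0,t]$ was matched with a customer ahead of $e$. So $N_{-1}(t)\le Z_{e_0}$, which forces $t<C\eps$. If the first $e_0$ customers are the initial ones, we also have $Q(t)\le Q_0+N_1(t)-N_{-1}(t)$. This gives the remaining assertion.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{sharp}}

The next lemma is a standard strong approximation argument for renewal processes; compare \cite{Ho}.

\begin{lemma}\label{couple}
There are $\delta_n\to0$ with $\delta_n\ge n^{-1/4}\sqrt{\log n}$, and couplings of $(N_1,N_{-1})$ with $B$, such that $\liminf_n\PP(\mathcal E(K,K\delta_n))\to1$ as $K\to\infty$. Under the $p$-th moment condition, $\delta_n$ may be taken as in \eqref{rate}.
\end{lemma}

\begin{proof}
By the functional central limit theorem \cite{IW}, $(\hn_1,\hn_{-1})$ converges to a pair of independent Brownian motions with variances $\lambda^3\sigma_i^2$. The first assertion follows from Skorohod's representation theorem, with $\delta_n\to0$ sufficiently slowly.

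For the second we use Sakhanenko's theorem \cite{Sa}. It states that for $p>2$, the partial sums $S_k$ of independent centered variables $\xi_1,\dots,\xi_m$ can be coupled with a Brownian motion $B'$ so that
\[
\E\max_{k\le m}|S_k-B'(\operatorname{Var}S_k)|^p\le C_p\sum_{l\le m}\E|\xi_l|^p .
\]
Apply it to $\xi_l=\tilde u_{i,l}-1/\mu_i$, with $m=\lceil2\lambda(T+1)n\rceil$, and write $v=\operatorname{Var}\xi_1$. For $k=N_i(t)$ we have $0\le nt-k/\mu_i-S_k\le\tilde u_{i,k+1}$. Also $\max_{l\le m}\tilde u_{i,l}=O_P(n^{1/p})$. Hence, uniformly in $t\le T+1$,
\[
N_i(t)-n\mu_it=-\mu_iB'(vN_i(t))+O_P(n^{1/p}).
\]
The left side is $O_P(\sqrt n)$. By L\'evy's modulus of continuity, replacing $N_i(t)$ by $n\mu_it$ on the right costs $O_P(n^{1/4}\sqrt{\log n})$. So $\hn_i$ is within $O_P(\delta_n)$ of a Brownian motion with variance $\mu_i^3v$. Doing this independently for the two classes gives (a) and (c). L\'evy's modulus then gives (b).
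\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the coupling of Lemma \ref{couple}, with independent patience times. Fix $\eta>0$ and put $\delta=K(\delta_n+\rho_n)$. Choose $K>\sup_n\max\{1,q_n,\mu_1\}$ so large that $\PP(\mathcal E(K,\delta))\ge1-\eta$ for large $n$. Let $V$ be as in Proposition \ref{comp} with $y=q_n$, and let $e_0=Q_0$.

By the definition of $\rho_n$, $\Phi_1(q_n-\delta)\le\delta/K$. Thus $b^n(q_n-\delta)<\Lambda$, and so $y_-\le q_n\le y_++\delta$. Lemma \ref{det}(iii) gives $\|Y^n-V\|_T\le2\delta$ on $\mathcal E$.

Clearly $\eps Z_{e_0}\le q_n$. For a lower bound, put $v=q_n-\delta$ and assume $v>0$, since otherwise $Z_{e_0}\ge0$ suffices. The expected number of initial customers with $D_e\le v$ is at most $Q_0\delta$. So this number is at most $C\delta/\eps$ outside an event of probability $\eta$. By (S), all other initial customers are successful until $\eps Z_e$ exceeds $v-C_1\delta$. As $Z_e$ is nondecreasing for $e\le e_0$, we get $\eps Z_{e_0}\ge q_n-C\delta$.

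Both halves of Proposition \ref{comp} now apply, with $r=C\delta$. Outside an event of probability $4\eta$,
\begin{equation}\label{close}
\|\eps Z-V\|_T+\|\hq-V\|_T\le C\delta .
\end{equation}
Finally, \eqref{count} and the definition of $W_i$ show that, for $t\le T$ and as long as $\eps Z(t)$ is bounded,
\begin{equation}\label{little}
|\mu_{-i}\hw_i(t)-(i\eps Z(t))^+|\le C\delta .
\end{equation}
These estimates prove \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The case $p\ge4$.} Here $\delta_n=n^{-1/4}\sqrt{\log n}$. Let both arrival processes be Poisson with rate $n$. Give Class $1$ the deterministic patience time $\eps$ and Class $-1$ infinite patience. Then $b^n(y)=\sqrt n\,1_{\{y\ge1\}}$.

Apply Lemma \ref{det}(iii) with $\Lambda=\sqrt n$ and $\delta=n^{-1/3}$; its hypothesis holds with probability tending to one by L\'evy's modulus. It gives $\sup_{t\le1}Y^n(t)\le1+2n^{-1/3}$. Also $W_1(t)$ is at most $\eps$ plus one inter-arrival time of Class $-1$, so $\|\hw_1\|_1\le1+O_P(\eps\log n)$. It therefore suffices to show that
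\begin{equation}\label{over}
\liminf_n\PP\Big(\sup_{t\le1}\hq(t)\ge1+\delta_n/2\Big)>0 .
\end{equation}

Let $G=N_1-N_{-1}-Q$, which counts the customers who have reneged. The event $E=\{\eps(N_1(1)-N_{-1}(1))\ge3\}$ has a positive limiting probability. By Theorem \ref{main}, $\eps G(1)\ge1$ on $E$, apart from an event of probability $o(1)$. By \eqref{close} and \eqref{Vreg}, the largest increment of $\eps G$ over an interval of length $\eps$ in $[0,1]$ is $O_P(\delta_n)$.

Let $\tau_1$ be the first arrival time of a customer who will renege, and let $\tau_{k+1}$ be the first such time after $\tau_k+\eps$. The intervals $[\tau_k,\tau_k+\eps]$ contain the arrival times of all such customers, and each of them reneges exactly $\eps$ after arriving. So on $E$, apart from an event of probability $o(1)$, at least $n^{1/5}$ of the $\tau_k$ are at most $1-\eps$.

Every Class $-1$ customer is successful. By Lemma \ref{dyn}, the $\tau_k$ are thus stopping times for the filtration generated by the past of $N_1$ and the whole of $N_{-1}$. Hence the variables $\Pi_k=N_1(\tau_k+\eps)-N_1(\tau_k)$ are i.i.d.\ Poisson with mean $\sqrt n$, where we use independent copies if $\tau_k=\infty$. Just before time $\tau_k+\eps$ the customer who arrived at $\tau_k$ is still waiting, and so are all later Class $1$ arrivals. Thus $Q((\tau_k+\eps)-)\ge\Pi_k$ almost surely. By the Berry--Esseen theorem, for large $n$,
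\[
\PP(\eps\Pi_k\ge1+\delta_n/2)\ge\PP\big(\mathcal N(0,1)\ge\tfrac12\sqrt{\log n}\big)-Cn^{-1/4}\ge n^{-1/7}.
\]
With probability tending to one, this event occurs for some $k\le n^{1/5}$. This proves \eqref{over}.

\emph{The case $2<p<4$.} Let all patience times be infinite. Let $\tilde u_{1,k}$ equal $n^{1/p}$ with probability $1/n$, and be standard exponential otherwise. Let $N_{-1}$ be Poisson with the same rate as $N_1$. The $p$-th moments are bounded. With probability bounded away from zero, $N_1$ has a gap of length $n^{1/p-1}$ inside $[0,1]$. During the first such gap, $\hq$ falls by $(1+o_P(1))n^{1/p-1/2}$. The oscillation of $Y^n=\vs_nB$ over intervals of this length is $O_P(n^{1/(2p)-1/2}\sqrt{\log n})$, which is of smaller order.
\end{proof}

\subsection{Proof of Theorem \ref{iff}}

\begin{lemma}\label{lim}
For $q\in I$, equation \eqref{Y} has a unique solution $Y=Y^q$. It is nondecreasing in $q$, and $|Y^q-Y^{q'}|\le|q-q'|$. Suppose that $\beta^n$ are restoring, $\beta^n\to b$ at the continuity points of $b$, and $q_n\to q$. Then the solutions of $(q_n+\vs_nB+c_n\cdot,\beta^n)$ converge to $Y^q$ almost surely, uniformly on compact intervals.
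\end{lemma}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{iff}]
(i) By monotonicity, $b^n\to b$ at continuity points. Since $q\le\ell_1$, we have $\Phi_1^n(q_n-\rho)=O(\eps)$ for each $\rho>0$, so $\rho_n\to0$. Apply Theorem \ref{main} and Lemma \ref{lim}.

(ii) By Helly's theorem, every subsequence has a further subsequence along which $H^n_i\to H_i$ for some $H_1,H_{-1}$. As $0\in I$, part (i) applies along it. So it suffices to show that the law of $Y^0$ determines $H_1$ and $H_{-1}$ at their continuity points.

If $I=\{0\}$, then $Y\equiv0$ and $H_i\equiv\infty$. Otherwise $Y$ has quadratic variation $\vs^2t$, and the measure $\nu(\mathrm dy)=\int_0^\infty e^{-t}\PP(Y(t)\in\mathrm dy)\D t$ is absolutely continuous. Its support is $I$, by Girsanov's theorem on compact subintervals of $I^\circ$. Thus the law determines $I$. For continuous $\varphi$ with compact support in $I^\circ$,
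\[
\E\int_0^\infty e^{-t}\varphi(Y(t))\D Y(t)=\int\varphi\,(c-b)\D\nu ,
\]
and the left side depends only on the law of $Y$. So $b$ is determined $\nu$-almost everywhere, hence on a dense subset of $I^\circ$. Being monotone, it is determined at its continuity points.
\end{proof}

\subsection{Proof of Theorem \ref{steady}}

\begin{lemma}\label{tight}
Let $q_n$ be bounded and $t_n\to\infty$. Suppose that $a>0$, $0\le A\le H_1^n(a)$ for large $n$, and $\gamma:=\lambda A-c>0$. Then
\[
\limsup_n\PP(\eps Z(t_n)>\lambda a+x)\le C/(\gamma x),\qquad x>0,
\]
where $C$ depends only on $\lambda,\sigma_1,\sigma_{-1}$. The symmetric bound holds for $-Z$.
\end{lemma}

\begin{proof}
We first bound the fluctuations of a renewal process $N$ with rate $\nu$ and inter-arrival times $u_k$ such that $\nu^2\E u_1^2\le M$. By Lorden's inequality \cite{Lo}, the mean residual life at any fixed time is at most $M/\nu$, and $\E(N(\tau)+1)\le\nu\tau+M$. For $t\le\tau$ and $k=N(t)+1$,
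\[
|N(t)-\nu t|\le1+\Big|\sum_{l\le k}(1-\nu u_l)\Big|+\nu u_k .
\]
Doob's inequality and Wald's identities give $\E\sup_{t\le\tau}|N(t)-\nu t|^2\le C_M(1+\nu\tau)$. Now let $\nu=O(n)$, and let $J$ be any fixed interval of length $\tau$. Restarting at the first renewal in $J$, we obtain
\begin{equation}\label{osc}
\PP\big(\text{$\eps(N(t)-\nu t)$ oscillates by more than $z$ on $J$}\big)\le C(\tau+\eps^2)/z^2+C\eps/z .
\end{equation}

Mark each non-initial Class $1$ customer for whom $U_{1,k}\le A\eps$. Marked customers have patience at most $a\eps$. The unmarked ones form a renewal process $N^\circ$ of rate $n\mu_1(1-A\eps)$. For large $n$, \eqref{osc} applies to it with a constant independent of $A$.

Let $m_e$ be the number of Class $-1$ customers listed after $e$ who arrive by time $\theta_e+a\eps$. Suppose $Z_e>m_e$. If $e$ is of Class $-1$, then $Z_{e-1}>0$ and $e$ is successful. If $e$ is of Class $1$, then $Z_{e-1}\ge m_e$, so $w_e>a\eps$ and $e$ reneges if marked. Put $t=t_n$, and consider the last non-initial $e$ with $\theta_e\le t$ and $Z_e\le m_e$. According to whether there is no such customer or there is one, we find
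\[
Z(t)\le\max\Big\{Q_0+N^\circ(t)-N_{-1}(t),\ \sup_{s\le t}\big[N^\circ(t)-N^\circ(s-)-N_{-1}(t)+N_{-1}(s+a\eps)\big]\Big\}.
\]

Let $\gamma_n=\mu_1A-c_n$, which tends to $\gamma$. After multiplication by $\eps$, the first term is $-\gamma_nt_n+O_P(\sqrt{t_n})$, which tends to $-\infty$. The scaled bracket equals $\mu_{-1}a-\gamma_n(t-s)$ plus increments of the two centered processes. Put $\tau_j=2^jx/\gamma$. For large $n$, the scaled supremum can exceed $\lambda a+x$ only if, for some $j\ge0$, one of these processes oscillates by more than $2^jx/8$ on $[(t-\tau_j)^+,t+a\eps]$. Summing \eqref{osc} over $j$ gives the bound $C/(\gamma x)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steady}]
Fix $\eta>0$. There are points $y'\le0\le y$ of $I$ such that, for all $r>0$ and $T>0$,
\begin{equation}\label{start}
\liminf_n\PP\big(y'-r\le\eps Z(t_n-T)\le y+r\big)\ge1-\eta .
\end{equation}
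Indeed, if $\ell_1<\infty$, take $y=\ell_1$ and apply Lemma \ref{tight} with $\lambda a=\ell_1+r/2$, $x=r/2$ and $A$ arbitrarily large. If $\ell_1=\infty$, then \eqref{stab} provides admissible $a$ and $A$, and we take $y=\lambda a+x$ with $x$ large. The choice of $y'$ is symmetric.

Fix $T$ and move the time origin to $t_n-T$. The residual inter-arrival times have mean $O(1/n)$ by Lorden's inequality. So the shifted arrival processes satisfy the same functional central limit theorem, and the first part of Lemma \ref{couple} applies to them. The patience times of later customers are independent of the arrivals. Take $\delta\to0$ slowly enough that $\delta/\delta_n\to\infty$, and let $V^y,V^{y'}$ be the processes of Proposition \ref{comp} started at $y,y'$. Let $r\le1$. By that proposition and \eqref{start}, with limiting probability at least $1-4\eta$, both $\hq(t_n)$ and $\eps Z(t_n)$ lie in
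\[
\big[V^{y'}(T)-r-o(1),\ V^y(T)+r+o(1)\big],
\]
and \eqref{little} holds at time $t_n$. Since $\Lambda\to\infty$, we have $b^n_\Lambda\to b$ at continuity points. Lemma \ref{lim} gives $(V^{y'}(T),V^y(T))\Rightarrow(Y^{y'}(T),Y^y(T))$.

If $I=\{0\}$, both limits vanish. Otherwise $Y$ is a regular one-dimensional diffusion, instantaneously reflected at any endpoint that it can reach. Its scale density is $\exp\{-2\vs^{-2}(cy-\int_0^yb)\}$, and its speed measure is proportional to $\pi$. By \eqref{stab}, it is recurrent and its speed measure is finite. Such a diffusion converges in law to its normalized speed measure \cite[Section V.54]{RoW}. So $Y^q(T)\Rightarrow\pi$ as $T\to\infty$ for $q\in I^\circ$, and for all $q\in I$ by the Lipschitz dependence on $q$. Since $Y^{y'}\le Y^y$, their difference at time $T$ tends to zero in probability. Letting $n\to\infty$, $T\to\infty$, $r\to0$ and $\eta\to0$ in turn proves the first assertion. The second follows by choosing $t_n$ to grow fast enough.
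\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{det}]
In each part we prove one inequality; the other is symmetric.

(i) Suppose $y(t)>0$. Let $s$ be the last earlier time at which $y\le0$. Then $b(y)\ge0$ on $(s,t]$, so $y(t)\le x(t)-x(s)$. If there is no such time, then $y(t)\le x(t)$.

(ii) On an interval where $y'>y+\eta$, we have $b'(y')\ge b(y'-\eta)-\eta\ge b(y)-\eta$. Integrate from the start of the interval, as in (i).

(iii) On an interval $(s,t]$ where $y>y_++\delta$, we have $b(y)\ge\Lambda$ and hence $y(t)-y(s)\le\delta$. This proves the bound on $y$, and it applies to $y'$ as well. On an interval where $y'>y+2\delta$, these bounds give $y<y_+$ and $y'>y_-$. Then $b_\Lambda(y')=\min\{b(y'),\Lambda\}\ge b(y)$, so $y'-y$ is nonincreasing there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lim}]
\emph{Convergence.} Fix $T$ and put $x(t)=q+\vs B(t)+ct$. For integer $\Lambda$, let $Y_\Lambda$ solve $(x,b_\Lambda)$. The thresholds $y_+(\Lambda)$ and $y_-(\Lambda)$ of $b$ converge to $\ell_1$ and $-\ell_{-1}$. Hence, as $\Lambda\to\infty$,
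\[
\delta(\Lambda):=\frac1\Lambda+\operatorname{dist}\big(q,[y_-(\Lambda),y_+(\Lambda)]\big)+\sup_{s,t\le T}\big(|x(t)-x(s)|-\Lambda|t-s|\big)\to0 .
\]
By Lemma \ref{det}(iii), $\|Y_\Lambda-Y_{\Lambda'}\|_T\le2\delta(\Lambda)$ for $\Lambda'>\Lambda$. So $Y_\Lambda$ converges uniformly to a continuous adapted process $Y$, and the same lemma shows that $Y$ takes values in $I$. Monotone and Lipschitz dependence on $q$ hold for $Y_\Lambda$, because $b_\Lambda$ is nondecreasing, and they pass to the limit.

For fixed $\Lambda$, the thresholds of $\beta^n$ satisfy $\liminf_ny^n_+\ge y_+(\Lambda)$ and $\limsup_ny^n_-\le y_-(\Lambda)$. So for large $n$, Lemma \ref{det}(iii) shows that replacing $\beta^n$ by $\beta^n_\Lambda$ changes the $n$-th solution by at most $2\delta(\Lambda)$. By Lemma \ref{det}(ii), the solutions with drift $\beta^n_\Lambda$ converge to $Y_\Lambda$. Letting $\Lambda\to\infty$ proves convergence to $Y$.

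\emph{The equation.} Assume $I\ne\{0\}$ and let $A=x-Y$, the uniform limit of $\int_0^\cdot b_\Lambda(Y_\Lambda)\D s$. On a compact time interval where $Y$ avoids $-\ell_{-1}$, the integrands are bounded below for large $\Lambda$, so $A(t)+Ct$ is nondecreasing for some random $C$. Similarly, $A(t)-Ct$ is nonincreasing where $Y$ avoids $\ell_1$. The two endpoints are distinct, so $A$ has locally finite variation.

Thus $Y$ is a semimartingale with quadratic variation $\vs^2t$. By the occupation time formula, it spends no time at the endpoints of $I$ or at discontinuities of $b$. Bounded convergence gives $\mathrm dA=b(Y)\D t$ on $\{Y\in I^\circ\}$. The one-sided bounds give $\mathrm dA\ge0$ on $\{Y=\ell_1\}$ and $\mathrm dA\le0$ on $\{Y=-\ell_{-1}\}$. This is \eqref{Y}.

\emph{Uniqueness.} Any two solutions $Y,Y'$ spend no time at the endpoints, by the same formula. The monotonicity of $b$ and the conditions on $L_i$ then give $\mathrm d(Y-Y')^2\le0$.
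\end{proof}

\end{document}
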